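\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Var{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\hp}{\widehat\pi_n}
\newcommand{\bp}{\bar\pi_n}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\aP}{\asymp_{\mathbb P}}

\title{Exact Hellinger rate and parametric $\ell_1$ rate of the maximum likelihood estimator in mixtures of power series distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unconstrained nonparametric maximum likelihood estimator (NPMLE) of a mixture of power series distributions whose mixing distribution has compact support. Balabdaoui, Besdziek and Wang bounded its squared Hellinger error by $(\log n)^3/n$, and for Poisson mixtures the worst-case order $\log n/(n\log\log n)$ is known. We find the exact order of this error at every such mixing distribution, for the Poisson family and for families with a finite radius of convergence. For finite mixtures it is $n^{-1}(\log n/\log\log n)^{1/2}$ in the Poisson case and $n^{-1}\log\log n$ in the Geometric, Negative Binomial and Logarithmic cases. The Hellinger rate is never parametric in these families. In contrast, we prove that the NPMLE converges at the rate $n^{-1/2}$ in $\ell_p$ for all $p\in[1,\infty]$, which answers a question of the same authors. It is asymptotically equivalent in $\ell_1$ to the empirical estimator if and only if the mixing distribution has infinite support.
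\end{abstract}

\section{Introduction}
\subsection{General scope and existing literature}

Let $b(\theta)=\sum_{k\ge0}b_k\theta^k$ have positive coefficients and radius of convergence $R$, and put $\Theta=\{\theta\ge0:b(\theta)<\infty\}$. The associated power series distributions are $f_\theta(k)=b_k\theta^k/b(\theta)$, $k\in\mathbb N=\{0,1,\dots\}$. They include the Poisson, Geometric, Negative Binomial and (shifted) Logarithmic families. We observe an i.i.d.\ sample $X_1,\dots,X_n$ from
\[
\pi_0(k)=\int_\Theta f_\theta(k)\,dQ_0(\theta),\qquad k\in\mathbb N,
\]
where $Q_0$ is unknown. The likelihood has a finitely supported maximizer $\widehat Q_n$ among all distributions on $\Theta$; see \cite[Chapter 5]{Lindsay} and \cite[Theorem 2.1]{BBW}. The corresponding mixture $\hp$ is the NPMLE. We write $\bp$ for the empirical mass function and $h^2(\pi,\pi')=\frac12\sum_k(\sqrt{\pi(k)}-\sqrt{\pi'(k)})^2$.

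Following earlier work of Patilea \cite{Patilea}, Balabdaoui, Besdziek and Wang \cite[Theorem 2.2]{BBW} proved that
\begin{equation}\label{old}
nh^2(\hp,\pi_0)=\OP\big((\log n)^3\big)
\end{equation}
for a large class of families and of compactly supported $Q_0$. More is known for the Poisson family. Jana, Polyanskiy and Wu \cite{JPW} obtained $n\E h^2(\hp,\pi_0)=O(\log n/\log\log n)$, which is minimax optimal \cite{PW21}. Zhang and Volgushev \cite{ZV} considered the estimator constrained to a known bounded parameter set, and proved that it has a parametric $\chi^2$ rate when $Q_0$ is finitely supported. They also showed that for other $Q_0$ some mixtures with large likelihood converge more slowly, and left open whether the maximizer does. These results do not determine the rate of $\hp$ at a given $Q_0$. The simulations in \cite{BBW} even suggest that it might be parametric.

The $\ell_p$ distances raise a second question. Two estimators built from $\hp$ are shown in \cite{BBW} to have the rate $n^{-1/2}$, and the same property for $\hp$ itself is posed there as an open problem. Lambert and Tierney \cite{LT} and B\"ohning and Patilea \cite{BP} proved that finitely many coordinates of $\hp$ are asymptotically equivalent to those of $\bp$. They require a lower bound on the mass of $Q_0$ near the origin, which in particular excludes finite mixtures.

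We answer both questions. Theorem \ref{main} replaces (\ref{old}) by matching upper and lower bounds at every $Q_0$, for the Poisson family and for $R<\infty$. The table lists the order of $nh^2(\hp,\pi_0)$ in the two extreme cases.
\begin{center}
\begin{tabular}{l|c|c}
\hline
 & Poisson & Geometric, Neg.\ Binomial, Logarithmic\\
\hline
$Q_0$ finitely supported & $(\log n/\log\log n)^{1/2}$ & $\log\log n$\\
$Q_0$ not Lebesgue-singular & $\log n/\log\log n$ & $\log n$\\
\hline
\end{tabular}
\end{center}
Theorem \ref{l1} shows that $\ell_1(\hp,\pi_0)=\OP(n^{-1/2})$ and characterizes when $\hp$ and $\bp$ are asymptotically equivalent.

\subsection{Related work on Gaussian mixtures}

For Gaussian location mixtures on a bounded interval, Hundrieser and Manole \cite{HM} recently proved that the NPMLE attains the minimax Hellinger rate. Several ideas used below also come from the Gaussian literature. Hartigan \cite{Hartigan} observed that an unbounded parameter set produces many nearly orthogonal scores, so that the likelihood ratio diverges. This mechanism drives one of our two lower bounds. Control of high moments by low ones near a finitely supported measure is due to Wu and Yang \cite{WY}, and was developed for the NPMLE in \cite{ZV}. We need a version with explicit dependence on the number of atoms and with an approximation error. Polyanskiy and Wu \cite{PW20} bounded the number of atoms of the NPMLE by counting zeros of the analytic gradient function. We use that relation in the opposite direction: many atoms force the gradient to be small.

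\subsection{Organization of the manuscript}

Section \ref{sec:H} treats the Hellinger distance. Its main tool is a localized basic inequality, Proposition \ref{key}. In Section \ref{sec:l1} we iterate this inequality over a sequence of scales to obtain the $\ell_p$ rate. Section \ref{sec:disc} describes what remains open. Auxiliary lemmas are proved in the appendix.

\section{The exact rate of the NPMLE in the Hellinger distance}\label{sec:H}

\subsection{Assumptions on the mixture model}

The following conditions are in force throughout.

\medskip
\noindent\textbf{Assumption (B1).} The number $a=\sup\supp Q_0$ satisfies $0<a<R$.

\noindent\textbf{Assumption (B2).} $b_k/b_0\ge k^{-k}$ for all large $k$.

\noindent\textbf{Assumption (B3).} $b_{k+1}/b_k$ has a finite limit, necessarily equal to $1/R$.
\medskip

These are (A1), (A3) and (A4) of \cite{BBW}, with the point mass at $0$ excluded. Their condition (A2), a gap in the support of $Q_0$ next to the origin, is not needed.

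\subsection{Rate of convergence of the NPMLE}

Put
\[
N_k=n\pi_0(k),\qquad K=K_n=\max\{k:N_k\ge1\}.
\]
Lemma \ref{facts} below gives $\log\pi_0(k)=\log(b_ka^k)+o(k)$. Hence $K_n\sim\log n/\log(R/a)$ if $R<\infty$, and $K_n=o(\log n)$ if $R=\infty$. In the Poisson case $K_n\sim\log n/\log\log n$.

The rate is described by two deterministic integers. The first is the effective number of atoms of $Q_0$ at sample size $n$:
\[
d_n=\min\{d\ge1:N_d\,\varepsilon_d^2\le9^d\},\qquad
\varepsilon_d=\min_{p\text{ monic of degree }d}\int p(\theta/a)^2\,dQ_0(\theta).
\]
The sequence $\varepsilon_d$ is non-increasing and at most $1$, so $d_n\le K_n+1$. If $Q_0$ has $m$ support points, then $\varepsilon_m=0$ and $d_n\le m$.

The second integer counts the distinguishable directions in which a spurious atom can be added to the right of $a$. For $\theta>0$ let
\[
\phi_\theta(k)=b_k\theta^k/\sqrt{\pi_0(k)}.
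\]
Let $s_n$ be the largest $s$ for which there are real numbers $a\le\theta_1<\dots<\theta_s$ such that consecutive vectors $(\phi_{\theta_j}(k))_{0\le k\le K_n}$ form an angle whose cosine is at most $1/2$.

We write $Y_n\aP a_n$ when both $Y_n/a_n$ and $a_n/Y_n$ are $\OP(1)$.

\begin{theorem}\label{main}
Under (B1)--(B3), $n\E h^2(\hp,\pi_0)=O(K_n)$. If moreover $R<\infty$ or the family is Poisson, then $s_n\to\infty$ and
\[
nh^2(\hp,\pi_0)\aP d_n+s_n .
\]
\end{theorem}

The first assertion follows by truncation, as in the Poisson analysis of \cite{JPW}, and serves as a preliminary bound. The second is our main result.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For the Poisson family, $nh^2(\hp,\pi_0)\aP d_n+(\log n/\log\log n)^{1/2}$. The term $d_n$ is bounded if $Q_0$ is finitely supported.
\item Suppose that $R<\infty$ and $b_kR^k\asymp(k+1)^\beta$ for some $\beta\in\mathbb R$, as in the Geometric, Negative Binomial and Logarithmic families. If $Q_0$ is finitely supported, then $nh^2(\hp,\pi_0)\aP\log\log n$.
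\item If $R<\infty$ or the family is Poisson, and $Q_0$ has a non-zero absolutely continuous part, then $nh^2(\hp,\pi_0)\aP K_n$.
\end{enumerate}
\end{corollary}

We now prepare the proofs. Replacing $\theta$ by $\theta/a$ and $b_k$ by $b_ka^k/b_0$, we assume from here on that $a=b_0=1<R$. This does not change $K_n$, $d_n$ or $s_n$. The Poisson coefficients become $b_k=\mu^k/k!$ for some $\mu>0$, and (B2) is used only through its consequence $b_k\ge e^{-Ck^2}$. Fix $r\in(1,R)$ and set
\[
\tau=r^{1/12},\quad dG_0=\frac{dQ_0}{b},\quad d\widehat G=\frac{d\widehat Q_n}{b},\quad \nu=\widehat G-G_0,\quad m_k=\int\theta^kdG_0,\quad\omega_k=\frac{b_k}{m_k}.
\]
Thus $\pi_0(k)=b_km_k$ and $\phi_\theta(k)=\sqrt{\omega_k}\,\theta^k$.

Positive constants $c,C$ may change from line to line. They may depend on the family, on $Q_0$, on $r$ and on a tolerance parameter $A$ introduced below, but on nothing else. The sample size is always assumed to exceed such a constant.

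\begin{lemma}\label{facts}
\begin{enumerate}
\item The ratio $m_{k+1}/m_k$ is non-decreasing with limit $1$, and $c\tau^{-k}\le m_k\le1$.
\item $e^{-Ck^2}\le\omega_k\le C\tau^{-11k}$ and $\omega_{k+1}/\omega_k\to1/R$.
\item $N_k\le Cr^{j-k}N_j$ for $j\le k$. Moreover, $N_k\ge\max(1,cr^{K-k})$ for $k\le K$, $N_k\le Cr^{K-k}$ for $k>K$, and $r^K\le Cn$.
\end{enumerate}
\end{lemma}

We discard the event that all observations are $0$, whose probability is exponentially small. Then $\hp$ is strictly positive, and we define
\[
x_k=\frac{\hp(k)}{\pi_0(k)}-1=\frac1{m_k}\int\theta^kd\nu,\qquad
\delta_k=\frac{\bp(k)}{\pi_0(k)}-1,\qquad
\psi_k=\frac{\bp(k)}{\hp(k)}-1=\frac{\delta_k-x_k}{1+x_k}.
\]
Note that $\psi_k\ge-1$, with equality for $k>\max_iX_i$. The gradient characterization of the NPMLE \cite[Chapter 5]{Lindsay} reads
\begin{equation}\label{KKT}
D(\theta):=\sum_{k\ge0}b_k\psi_k\theta^k\le0\ \text{ on }\Theta,\qquad D=0\ \text{ on }\supp\widehat G .
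\end{equation}

For a sequence $w$ write $\widetilde w_k=\sqrt{N_k}\,w_k$, and put $z=\widetilde\delta$. Then $\E z_k=0$ and $\E z_k^2\le1$. Intervals of indices are always intersected with $\{0,\dots,K\}$. For such an interval $T$, $\langle\cdot,\cdot\rangle_T$ and $\|\cdot\|_T$ are the Euclidean inner product and norm over $T$. The subscript is omitted when $T=[0,K]$.

Let $\Omega_n$ be the event that $1\le\max_iX_i\le2K$ and
\[
\sum_{k\le K}z_k^2\Big\{\frac1{(k+1)^2}+\frac1{(K-k+1)^2}+\frac1K\Big\}+n\sum_{k>K}\bp(k)\le A .
\]
By Lemma \ref{facts} and Markov's inequality, $\liminf_nP(\Omega_n)\to1$ as $A\to\infty$. On $\Omega_n$,
\begin{equation}\label{delta}
|\delta_k|\le C(K-k+1)r^{-(K-k)/2}\le C,\qquad k\le K.
\end{equation}

Let $\gamma(x)=\min(x^2,|x|)$ and
\[
H=\sum_{k\le K}N_k\gamma(x_k)+n\sum_{k>K}\hp(k).
\]
Since $\gamma(x)/6\le(\sqrt{1+x}-1)^2\le\gamma(x)$ and $\sum_{k>K}N_k\le C$, we have
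\begin{equation}\label{Hh}
cH-C\le nh^2(\hp,\pi_0)\le H+C .
\end{equation}
We shall use two scalar inequalities. For $x>-1$ and $\delta\ge-1$,
\begin{align}
\frac{x(\delta-x)}{1+x}&\le3\delta^2-\tfrac14\gamma(x),\label{s1}\\
\frac{x(\delta-x)}{1+x}&\le x\delta-\tfrac14\gamma(x)\qquad\text{if }x\le1\text{ and }|\delta|\le\tfrac12.\label{s2}
\end{align}
Indeed, the left side equals $x\delta-(1+\delta)x^2/(1+x)$. This gives (\ref{s2}), and also (\ref{s1}) when $|x|\le2|\delta|$. When $|x|>2|\delta|$, the left side is at most $-x^2/(2+2x)\le-\gamma(x)/4$.

\begin{lemma}\label{global}
We have $\E H\le CK$. On $\Omega_n$,
\[
H+\sum_{k\ge0}N_k|x_k\psi_k|\le CK,\qquad\text{and}\qquad |x_k|\le\tfrac12\ \text{ for }k\le K/2 .
\]
\end{lemma}

\begin{proof}
By (\ref{KKT}), $\sum_kN_kx_k\psi_k=n\int D\,d\nu\ge0$. For $k\le K$, the $k$th term is at most $3z_k^2-N_k\gamma(x_k)/4$ by (\ref{s1}). For $k>K$, it is at most $n\{\bp(k)+\pi_0(k)-\hp(k)\}$. Hence $H/4$, the sum of the positive terms, and the absolute sum of the negative terms are each at most $3\|z\|^2+n\sum_{k>K}\bp(k)+C$. The last claim follows from $\gamma(x_k)\le H/N_k\le CKr^{-K/2}$.
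\end{proof}

Two further lemmas are needed to go below the order $K$. The first controls the part of $\nu$ that lies near the support of $Q_0$.

\begin{lemma}\label{moment}
Let $P$ be a monic polynomial of degree $q\ge1$ with all roots in $[0,1]$. Let $\epsilon_P$ be the mass of the negative part of the signed measure $P\nu$. Then, for all $k\ge0$,
\[
\Big|\int_{[0,\tau]}\theta^kd\nu\Big|\le C^q\tau^{2k}\Big(\epsilon_P+\max_{j\le q}\Big|\int\theta^jd\nu\Big|\Big).
\]
\end{lemma}

The second controls the remaining part, which is a positive measure. For a non-empty index interval $T$ let
\[
\rho_T(\theta,\theta')=\frac{\langle\phi_\theta,\phi_{\theta'}\rangle_T}{\|\phi_\theta\|_T\|\phi_{\theta'}\|_T}.
\]
A \emph{$T$-chain} is a sequence $1\le\theta_1<\dots<\theta_s<\infty$ with $\rho_T(\theta_j,\theta_{j+1})\le1/2$ for all $j<s$. For $t\in(1,\infty]$, let $s(T,t)$ be the maximal length of a $T$-chain bounded by $t$. Thus $s_n=s([0,K],\infty)$. Define
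\[
\Xi(T,t)=\sup_w\frac{(\langle w,z\rangle_T)_+}{\|w\|_T},
\]
where $w$ ranges over the finite positive combinations of the $\phi_\theta$ with $1\le\theta\le t$. For empty $T$, both $s(T,t)$ and $\Xi(T,t)$ are $0$.

\begin{lemma}\label{chain}
\begin{enumerate}
\item Along a $T$-chain, $\rho_T(\theta_i,\theta_j)\le2^{-|i-j|}$. The matrix $(\rho_T(\theta_i,\theta_j))_{i,j}$ has operator norm at most $3$, and the chain has at most $3|T|$ points.
\item At each step of a $T$-chain, $\theta^{-p}\|\phi_\theta\|_T$ is multiplied by at least $2$ if $p\le\min T$, and by at most $1/2$ if $p\ge\max T$.
\item $\E\,\Xi(T,t)^2\le Cs(T,t)$.
\end{enumerate}
\end{lemma}

We can now state the localized basic inequality. For $t\in[\tau,\infty]$, split $x=e+u+v$, where
\[
e_k=\frac1{m_k}\int_{[0,\tau]}\theta^kd\nu,\qquad
u_k=\frac1{m_k}\int_{(\tau,t]}\theta^kd\widehat G,\qquad
v_k=\frac1{m_k}\int_{(t,\infty)}\theta^kd\widehat G .
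\]
Put $y=e+u$. For an integer $L$ define
\begin{align*}
M&=\|\widetilde x\|_{[0,L]}^2+\sum_{L<k\le K}N_k\gamma(y_k),\qquad
\mathcal R_L(v)^2=\|\widetilde v\|_{[0,L]}^2+\sum_{L<k\le K}r^{-k/8}\widetilde v_k^{\,2},\\
U_i&=1+\|z\|_{[0,L]}^2+\|z\|_{(K-i,K]}^2+\Xi((L,K-i],t)^2 .
\end{align*}

\begin{proposition}\label{key}
There are an integer $\lambda\ge1$ and constants $C_0,C$ such that the following holds on $\Omega_n$. Let $P$ be any polynomial as in Lemma \ref{moment}, possibly depending on the data, with
\begin{equation}\label{eps}
\epsilon_P\le3^q\max_{j\le q}N_j^{-1/2}.
\end{equation}
Let $\lambda q\le L\le K/2$ and $t\in[\tau,\infty]$. Then $x_k\ge-1/2$ for all $k\le K$, and
\begin{equation}\label{ubound}
\|\widetilde u\|_{(L,K]}\le C(1+M).
\end{equation}
Moreover, for every integer $i\ge C_0\log(2+M)$,
\begin{equation}\label{keyineq}
M+\sum_{k>K}N_k(1+y_k)+\Big|\sum_{k\le K}N_ky_k\psi_k\Big|\le C\{U_i+\mathcal R_L(v)^2\}.
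\end{equation}
\end{proposition}

\begin{proof}
Let $E=\|\widetilde x\|_{[0,L]}$. By Lemma \ref{global}, $|x_k|\le1/2$ for $k\le L$ and $E^2\le CK$. For $j\le q$ we have $|\int\theta^jd\nu|\le|x_j|\le EN_j^{-1/2}$. Lemmas \ref{facts} and \ref{moment} therefore give, for $k>L$,
\begin{equation}\label{ebound}
|\widetilde e_k|\le C^q(1+E)\tau^{3k}\max_{j\le q}\sqrt{N_k/N_j}\le C^q(1+E)r^{-k/4}\le(1+E)r^{-k/8},
\end{equation}
provided $\lambda$ is large enough. For $L<k\le K$ it follows that $|e_k|\le C\sqrt Kr^{-K/8}\le1/2$, so $x_k\ge y_k\ge-1/2$.

Since $N_k\ge1$, separating the indices with $|y_k|\le1$ from the others gives $\|\widetilde y\|_{(L,K]}^2\le M+M^2$. Together with (\ref{ebound}), this proves (\ref{ubound}).

Write $W=\sum_{k\le K}N_ky_k\psi_k$. By (\ref{KKT}), $\sum_{k\ge0}N_ky_k\psi_k=n\int_{[0,t]}D\,d\nu\ge0$. Since $0\le\pi_0(k)(1+y_k)\le\hp(k)$, we also have
\[
N_ky_k\psi_k\le n\bp(k)-N_k(1+y_k)+N_k .
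\]
Summing this over $k>K$ shows that
\begin{equation}\label{Wlow}
0\le\sum_{k>K}N_k(1+y_k)\le W+C .
\end{equation}

It remains to bound $W$ from above. For $k\le L$ we have $y_k=x_k-v_k$ and $|\psi_k|\le2(|x_k|+|\delta_k|)$. Thus (\ref{s1}) gives
\[
y_k\psi_k\le C\delta_k^2+Cv_k^2-x_k^2/8 .
\]
For $L<k\le K$ put $\psi_k^0=(\delta_k-y_k)/(1+y_k)$. By (\ref{delta}),
\[
0\le\psi_k^0-\psi_k=\frac{(1+\delta_k)v_k}{(1+y_k)(1+x_k)}\le Cv_k .
\]
As $y_k\ge-|e_k|$, we obtain $y_k\psi_k\le y_k\psi_k^0+C|e_k|v_k$. By (\ref{ebound}) and the Cauchy--Schwarz inequality,
\[
\sum_{L<k\le K}N_k|e_k|v_k\le C(1+E)\mathcal R_L(v).
\]
For $k>K-i$ we bound $y_k\psi_k^0$ by (\ref{s1}). Now consider $T=(L,K-i]$. If $C_0$ is large, then $|\delta_k|\le1/2$ and $N_k\ge cr^i>M$ on $T$. Hence $|y_k|<1$ on $T$, and (\ref{s2}) applies there. We also get $\|\widetilde y\|_T\le\sqrt M$, so $\|\widetilde u\|_T\le C(1+\sqrt M)$. Since $\widetilde u=\sqrt n\int_{(\tau,t]}\phi_\theta\,d\widehat G$, the linear terms from (\ref{s2}) sum to
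\[
\langle\widetilde y,z\rangle_T\le\Xi(T,t)\|\widetilde u\|_T+(1+E)\sum_{k\le K}r^{-k/8}|z_k|\le C\{1+\Xi(T,t)\}(1+\sqrt M).
\]
Collecting the three ranges of $k$, we find
\[
W\le CU_i+C\mathcal R_L(v)^2-\frac M8+C\{1+\Xi(T,t)+\mathcal R_L(v)\}(1+\sqrt M)\le C\{U_i+\mathcal R_L(v)^2\}-\frac M{16}.
\]
This and (\ref{Wlow}) prove (\ref{keyineq}).
\end{proof}

The additional hypothesis in Theorem \ref{main} enters only through the following lemma.

\begin{lemma}\label{family}
Suppose that $R<\infty$ or that the family is Poisson.
\begin{enumerate}
\item $s((L,K-i],R)\le C(s_n+L+i)$ for all integers $L,i\ge1$.
\item $s_n\to\infty$. In the Poisson case $s_n\asymp\sqrt K$. In the setting of Corollary \ref{cor}(2), $s_n\asymp\log K$.
\item After deleting at most $C$ final points of a $[0,K]$-chain, the remaining points satisfy $\theta_j<R$ and
\[
\sum_j\frac{\sqrt n}{\|\phi_{\theta_j}\|}\sum_{k>K}b_k\theta_j^k\le C .
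\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of the upper bounds in Theorem \ref{main}.}
The bound in expectation follows from (\ref{Hh}) and Lemma \ref{global}. Put $\kappa=d_n+s_n$ and
\[
V=\sum_{k\le K,\ x_k\ge-1/2}N_kx_k\psi_k .
\]
We prove that
\begin{equation}\label{upper}
H+|V|=\OP(\kappa).
\end{equation}
The bound on $V$ will be needed for the lower bound.

Let $L=2\lambda d_n$. If $L>K/2$, then (\ref{upper}) follows from Lemma \ref{global}. Otherwise, let $p$ attain the minimum that defines $\varepsilon_{d_n}$. As $d_n$ does not exceed the number of support points of $Q_0$, $p$ is a monic orthogonal polynomial of $Q_0$ and its roots lie in $[0,1]$. The polynomial $P=p^2$ satisfies (\ref{eps}), because
\[
\epsilon_P\le\int p^2dG_0\le\varepsilon_{d_n}\le3^{d_n}N_{d_n}^{-1/2}.
\]
Apply Proposition \ref{key} with $t=R$, so that $v=0$ and $y=x$. On $\Omega_n$ it gives $M\le H+|V|\le CU_i$ for all $i\ge C_0\log(2+M)$.

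Lemmas \ref{chain}(3) and \ref{family}(1) give $\E U_i\le C(\kappa+i)$. By Markov's inequality and a union bound, we have, with probability as close to $1$ as we wish,
\[
U_{\kappa+j}\le C(\kappa+j)(j+1)^2\qquad\text{for all }j\ge0 .
\]
Take the smallest $j\ge0$ with $\kappa+j\ge C_0\log(2+M)$. If $j\ge1$, minimality yields
\[
\kappa+j\le1+C_0\log\{2+C(\kappa+j)^3\},
\]
and so $j\le C$. In either case $U_{\kappa+j}\le C\kappa$. This proves (\ref{upper}), and (\ref{Hh}) gives the upper bound. \hfill$\Box$

\subsection{Matching lower bounds}

\noindent\textbf{Proof of the lower bound in Theorem \ref{main}.}
We show that, with probability as close to $1$ as we wish, $H\ge cs_n$, and that $H\ge cd_n$ for those $n$ with $d_n\ge s_n$. Since $s_n\to\infty$, the result then follows from (\ref{Hh}).

For a deterministic vector $w$, $\langle w,z\rangle$ is the centered and normalized sum of the i.i.d.\ variables $w(X_i)\pi_0(X_i)^{-1/2}1_{\{X_i\le K\}}$. Hence
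\begin{equation}\label{fourth}
\E\langle w,z\rangle^2=\|w\|^2-\langle w,\sqrt{\pi_0}\rangle^2,\qquad
\E\langle w,z\rangle^4\le3\|w\|^4+16\sum_{k\le K}\frac{w_k^4}{N_k}\le19\|w\|^4 .
\end{equation}

\emph{Step 1: $H\ge cs_n$.} Take a longest $[0,K]$-chain and shorten it as in Lemma \ref{family}(3). This leaves $s\ge s_n-C$ points. Put $\xi_j=\phi_{\theta_j}/\|\phi_{\theta_j}\|$, $Z_j=\langle\xi_j,z\rangle$ and $Y=\sum_j(Z_j)_+$.

By Lemma \ref{chain}(1), $\sum_j\langle\xi_j,\sqrt{\pi_0}\rangle^2\le3$. Thus $\E Z_j^2\ge1/2$ for all but at most six $j$. For these $j$, H\"older's inequality and (\ref{fourth}) give $\E(Z_j)_+=\frac12\E|Z_j|\ge c$. So $\E Y\ge cs$.

Let $g=\sum_j\xi_j/\sqrt{\pi_0}$ on $[0,K]$ and $g=0$ elsewhere. Changing one observation from $k$ to $k'$ changes $Y$ by at most $n^{-1/2}\{g(k)+g(k')\}$. The Efron--Stein inequality gives $\Var Y\le2\|\sum_j\xi_j\|^2\le6s$. Therefore $Y\ge cs$ with probability tending to $1$.

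On $\Omega_n$ we have, for $k\le K$,
\[
\psi_k=\delta_k-\frac{(1+\delta_k)x_k}{1+x_k}\ge\delta_k-C\sqrt{\gamma(x_k)} .
\]
Using $\psi_k\ge-1$ for $k>K$, the inequality $D(\theta_j)\le0$ implies
\[
Z_j\le C\sum_{k\le K}\xi_j(k)\sqrt{N_k\gamma(x_k)}+\frac{\sqrt n}{\|\phi_{\theta_j}\|}\sum_{k>K}b_k\theta_j^k .
\]
The right side is non-negative. Summing over $j$ gives $Y\le C\sqrt{3sH}+C$, and hence $H\ge cs_n$.

\emph{Step 2: $H\ge cd_n$ when $d_n\ge s_n$.} Put $d=d_n-1$. Then $1\le d\le K$ and $\varepsilon_d\sqrt{N_d}>3^d$. To a polynomial $g$ of degree at most $d$ we associate the sequence $w_k=m_k^{-1}\int\theta^kg\,dG_0$. For $j\le d$,
\[
\Big|\int\theta^jg\,dG_0\Big|\le\|\widetilde w\|N_j^{-1/2}\le C\|\widetilde w\|N_d^{-1/2}.
\]
Expand $g$ in the monic orthogonal polynomials $p_0,\dots,p_d$ of $G_0$. Their roots lie in $[0,1]$. So $|p_j|\le1$ on $[0,1]$, and the absolute values of the coefficients of $p_j$ sum to at most $2^j$. Also, $\int p_j^2dG_0\ge\varepsilon_d/b(1)$. It follows that
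\begin{equation}\label{gsup}
\sup_{[0,1]}|g|\le\frac{C2^d\|\widetilde w\|}{\varepsilon_d\sqrt{N_d}}\le C(2/3)^d\|\widetilde w\| .
\end{equation}
In particular, the vectors $\widetilde w$ form a deterministic subspace of $\mathbb R^{K+1}$ of dimension $d_n$. Let $\Pi$ be the orthogonal projection onto it.

We can write $\Pi z=n^{-1/2}\sum_i\zeta_i$, where the $\zeta_i$ are i.i.d.\ and centered, with covariance $\Sigma=\Pi(I-\sqrt{\pi_0}\sqrt{\pi_0}^{\,\top})\Pi$. Hence $\E\|\Pi z\|^2\ge d_n-1$ and
\[
\Var\|\Pi z\|^2\le2\operatorname{tr}\Sigma^2+\frac{\E\|\zeta_1\|^4}n\le2d_n+16\sum_{k\le K}\frac{\Pi_{kk}^2}{N_k}\le18d_n .
\]
So $\|\Pi z\|^2\ge d_n/2$ with probability tending to $1$.

Choose $g$ such that $\widetilde w=d_n\Pi z/\|\Pi z\|$ on $[0,K]$. As $d_n$ is large, (\ref{gsup}) gives $|g|\le1/2$ on $[0,1]$, and therefore $|w_k|\le1/2$ for all $k$. The measure $(1+g)G_0$ is positive, so (\ref{KKT}) gives
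\[
\sum_{k\ge0}N_k(x_k-w_k)\psi_k\ge0 .
\]
We bound the terms on $\Omega_n$. For $k>K$, the $k$th term is at most $n\bp(k)+\frac32N_k$. For $k\le K$ with $x_k\ge-1/2$,
\[
(x_k-w_k)\psi_k=x_k\psi_k-w_k\delta_k+\frac{w_k(1+\delta_k)x_k}{1+x_k}\le x_k\psi_k-w_k\delta_k+C|w_k|\sqrt{\gamma(x_k)} .
\]
For $k\le K$ with $x_k<-1/2$, we have $-3/2\le x_k-w_k\le0$ and $\psi_k\ge-1$. By (\ref{delta}),
\[
(x_k-w_k)\psi_k\le3/2\le-w_k\delta_k+C\gamma(x_k).
\]
Summation yields
\[
d_n\|\Pi z\|=\langle\widetilde w,z\rangle\le V+Cd_n\sqrt H+CH+C .
\]
By (\ref{upper}), $H+|V|=\OP(d_n)$. Hence $\sqrt{d_n/2}\le C\sqrt H+\OP(1)$, which completes the proof. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Parts 1 and 2 follow from Theorem \ref{main} and Lemma \ref{family}(2).

For part 3, note that $d_n+s_n\le4(K+1)$. By assumption, $Q_0$ dominates a multiple of Lebesgue measure on a set of positive length. P\'olya's inequality states that, for a monic $p$ of degree $d$, the set $\{\theta\in\mathbb R:|p(\theta)|\le\sigma^d\}$ has length at most $4\sigma$. Taking $\sigma$ small gives $\varepsilon_d\ge c^d$. Since $N_d\ge cr^{K-d}$ for $d\le K$, the definition of $d_n$ forces $d_n\ge cK$. \hfill$\Box$

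\section{$n^{-1/2}$-consistency of the NPMLE in the $\ell_p$-distance}\label{sec:l1}

This section covers every family satisfying (B2) and (B3).

\begin{theorem}\label{l1}
Under (B1)--(B3),
\[
\ell_p(\hp,\pi_0)=\OP(n^{-1/2})\qquad\text{for all }p\in[1,\infty].
\]
Moreover, $\sqrt n\,\ell_1(\hp,\bp)\to0$ in probability if and only if $\supp Q_0$ is infinite. In that case, $\sqrt n(\hp-\pi_0)$ converges weakly in $\ell_1$ to the centered Gaussian sequence with covariances $\pi_0(j)1_{\{j=k\}}-\pi_0(j)\pi_0(k)$.
\end{theorem}

Let $J$ be the number of atoms of $\widehat Q_n$ in $[0,1]$, denote them by $\widehat\theta_1,\dots,\widehat\theta_J$, and put $q=2J+1$. We first show that the error at each fixed coordinate is at most $n^{-1/2}$ times a polynomial in $J$. The $J$ zeros of $D$ then supply a factor that is exponentially small in $J$. Thus no bound on $J$ is needed.

\subsection{A local bound}

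\begin{proposition}\label{local}
For every $\epsilon>0$ there is a constant $L_1$ such that, for large $n$ and with probability at least $1-\epsilon$,
\[
\|\widetilde x\|_{[0,L]}^2\le L^6\qquad\text{for all integers $L$ with }\max(L_1,\lambda q)\le L\le K/2 .
\]
\end{proposition}

\begin{proof}
Let $P(\theta)=(\theta-1)\prod_{j\le J}(\theta-\widehat\theta_j)^2$. On $[0,1]$ we have $P\nu=-PG_0\ge0$, and on $(1,\infty)$ we have $P\nu=P\widehat G\ge0$. So $\epsilon_P=0$, and Proposition \ref{key} applies to $P$.

\emph{Step 1: choice of thresholds.} Put $L^*=\lfloor K/2\rfloor$. By Lemma \ref{facts}, $\|\phi_\tau\|\le C$. For a large constant $L_0$ and $L_0\le L<L^*$, we may therefore define $t_L>\tau$ by
\[
\|\phi_{t_L}\|=\exp(L^3).
\]
Set $t_{L^*}=\infty$. For $L_0\le L<L^*$ we have $2L+2\le K$, and hence
\[
\|\phi_{t_L}\|_{[0,L+1]}\le Ct_L^{L+1}\le C\Big(\frac{\|\phi_{t_L}\|}{\sqrt{\omega_{2L+2}}}\Big)^{1/2}\le\exp(CL^2+L^3/2).
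\]
After increasing $L_0$, this gives
\begin{equation}\label{sep}
\|\phi_{t_L}\|_{[0,L+1]}\le r^{-L}\|\phi_{t_L}\|_{(L+1,K]} .
\end{equation}

\emph{Step 2: the inequality at one scale.} Let $T=(L,K-i]$ be non-empty. If $L<L^*$ and $1\le\theta\le t_L$, then $e^{-CL^2}\le\|\phi_\theta\|_T\le e^{L^3}$. So $s(T,t_L)\le CL^3$ by Lemma \ref{chain}(2). For $L=L^*$ the same bound follows from Lemma \ref{chain}(1). By Lemma \ref{chain}(3), the variable
\[
\sum_{L=L_0}^{L^*}\sum_{i\ge1}L^{-5}i^{-2}\,\Xi((L,K-i],t_L)^2
\]
has bounded expectation. We work on the part of $\Omega_n$ where it is at most $A$. For large $A$ and $n$, this event has probability at least $1-\epsilon$.

Write $M_L$, $u^{(L)}$, $v^{(L)}$ for the quantities of Proposition \ref{key} at $(L,t_L)$. On our event, $U_i\le CL^5i^2$. Taking $i=\lceil C_0\log(2+M_L)\rceil$ in (\ref{keyineq}), we get
\begin{equation}\label{rec1}
M_L\le CL^5\log^2(2+M_L)+C\mathcal R_L(v^{(L)})^2,\qquad\max(L_0,\lambda q)\le L\le L^* .
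\end{equation}

\emph{Step 3: the remainder.} Write $v^{(L)}=\sum_{j=L}^{L^*-1}g^{(j)}$, where $g^{(j)}$ is the contribution of the atoms in $(t_j,t_{j+1}]$. The ratio $\widetilde g^{(j)}_k/\phi_{t_j}(k)$ is non-negative and non-decreasing in $k$. So (\ref{sep}) implies
\[
\|\widetilde g^{(j)}\|_{[0,j+1]}\le r^{-j}\|\widetilde g^{(j)}\|_{(j+1,K]} .
\]
Since $0\le g^{(j)}\le u^{(j+1)}$, inequality (\ref{ubound}) at the scale $j+1$ gives $\|\widetilde g^{(j)}\|_{(j+1,K]}\le C(1+M_{j+1})$. As $\mathcal R_L$ is a norm,
\begin{equation}\label{rec2}
\mathcal R_L(v^{(L)})\le\sum_{j=L}^{L^*-1}\Big\{\|\widetilde g^{(j)}\|_{[0,j+1]}+r^{-j/16}\|\widetilde g^{(j)}\|_{(j+1,K]}\Big\}\le C\sum_{j=L}^{L^*-1}r^{-j/16}(1+M_{j+1}).
\end{equation}

\emph{Step 4: downward induction.} Choose $L_1\ge L_0$ so large that the following two statements hold for all $L\ge L_1$:
\begin{itemize}
\item with the constant of (\ref{rec2}), $C\sum_{j\ge L}r^{-j/16}\{1+(j+1)^6\}\le1$;
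\item with the constant of (\ref{rec1}), $M\le CL^5\log^2(2+M)+C$ implies $M\le L^6$.
\end{itemize}
Let $\max(L_1,\lambda q)\le L\le L^*$, and suppose that $M_j\le j^6$ for $L<j\le L^*$. This hypothesis is empty for $L=L^*$. Then (\ref{rec2}) gives $\mathcal R_L(v^{(L)})\le1$, and (\ref{rec1}) gives $M_L\le L^6$. The proposition follows, since $\|\widetilde x\|_{[0,L]}^2\le M_L$.
\end{proof}

\subsection{The parametric rate and comparison with the empirical estimator}

\noindent\textbf{Proof of Theorem \ref{l1}.}
We work on the intersection of $\Omega_n$ with the event of Proposition \ref{local}. We first claim that
\begin{equation}\label{psib}
|\widetilde\psi_k|\le C(k+q)^3,\qquad k\le K .
\end{equation}
Put $L=\max(k,L_1,\lambda q)$. If $L\le K/2$, then $|x_k|\le1/2$ and $|\widetilde\psi_k|\le2(|\widetilde x_k|+|z_k|)\le CL^3$. If $L>K/2$, then $K\le C(k+q)$, and it suffices to show $|\widetilde\psi_k|\le CK$. This follows from Lemma \ref{global}, because $|\widetilde\psi_k|\le2(\sqrt H+|z_k|)$ when $|x_k|\le1/2$, and $|\widetilde\psi_k|\le2N_k|x_k\psi_k|$ otherwise.

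For $k>K$, the same distinction gives
\[
N_k|\psi_k|\le N_k+2n\bp(k)+2N_k|x_k\psi_k|\le CK .
\]
For $k>2K$ we have $N_k|\psi_k|=N_k\le Cr^{K-k}$. Now $b_k|\psi_k|=n^{-1/2}\sqrt{\omega_k}\,|\widetilde\psi_k|$ and $b_k\tau^k\le C\tau^{2k}N_k/n$. Since $\tau^{4K}\le Cn^{1/3}$, we obtain
\[
\sum_{k\ge0}b_k|\psi_k|\tau^k\le\frac C{\sqrt n}\sum_{k\le K}\sqrt{\omega_k}\,\tau^k(k+q)^3+\frac{CK^2\tau^{4K}}n\le\frac{Cq^3}{\sqrt n}.
\]
Thus the function $D$, which is analytic on $\{\zeta\in\mathbb C:|\zeta|<R\}$, is bounded by $Cq^3n^{-1/2}$ on $|\zeta|\le\tau$.

By (\ref{KKT}), $D$ vanishes at $\widehat\theta_1,\dots,\widehat\theta_J$. Each Blaschke factor $\tau(\zeta-\widehat\theta_j)/(\tau^2-\widehat\theta_j\zeta)$ has modulus $1$ on $|\zeta|=\tau$. On $|\zeta|=\sqrt\tau$ its modulus is at most some $\beta_0<1$ that depends only on $\tau$. Dividing $D$ by these factors and applying the maximum principle, we get $|D|\le C\beta_0^Jq^3n^{-1/2}$ on $|\zeta|=\sqrt\tau$. Cauchy's estimate then gives
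\[
\pi_0(k)|\psi_k|\le b_k|\psi_k|\le C\beta_0^Jq^3n^{-1/2}\tau^{-k/2},\qquad k\ge0 .
\]
Since $\bp(k)-\hp(k)=\pi_0(k)(\psi_k+x_k\psi_k)$, Lemma \ref{global} yields
\begin{equation}\label{final}
\ell_1(\hp,\bp)\le\frac{C(2J+1)^3\beta_0^J}{\sqrt n}+\frac{CK_n}n .
\end{equation}
The right side is $O(n^{-1/2})$ whatever the value of $J$. Also, $\E\,\ell_1(\bp,\pi_0)\le n^{-1/2}\sum_k\sqrt{\pi_0(k)}\le Cn^{-1/2}$. As $\ell_p\le\ell_1$, the first assertion is proved.

Suppose that $\supp Q_0$ is infinite. Each moment $\hp(k)/b_k$ of $\widehat G$ converges in probability to $m_k$. The compactly supported measure $G_0$ is determined by its moments, so $\widehat G\to G_0$ weakly in probability. There are arbitrarily many disjoint open subintervals of $(0,1)$ with positive $G_0$-mass. Each contains an atom of $\widehat G$ with probability tending to $1$. Hence $J\to\infty$ in probability, and (\ref{final}) gives the asymptotic equivalence. The Gaussian limit is then that of $\sqrt n(\bp-\pi_0)$. It holds in $\ell_1$ by the multinomial central limit theorem and the tail bound $\E\sum_{k>l}\sqrt n|\bp(k)-\pi_0(k)|\le\sum_{k>l}\sqrt{\pi_0(k)}$.

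Finally, suppose that $\supp Q_0=\{\theta_1,\dots,\theta_m\}$. Define the finitely supported, non-zero function $g$ by $\prod_j(\theta-\theta_j)^2=\sum_kg(k)b_k\theta^k$. Then
\[
\sum_kg(k)\hp(k)\ge0=\sum_kg(k)\pi_0(k),
\]
whereas $\sqrt n\sum_kg(k)\bp(k)$ has a non-degenerate centered normal limit. So $\sqrt n\,\ell_1(\hp,\bp)$ does not tend to $0$ in probability. \hfill$\Box$

\section{Discussion and outlook}\label{sec:disc}

The Hellinger error of the NPMLE has two sources. The term $d_n$ reflects the complexity of $Q_0$. The term $s_n$ is the cost of allowing atoms beyond the support of $Q_0$, and it diverges even when $Q_0$ is a point mass. For finite Poisson mixtures, comparison with \cite{ZV} shows that a known bound on the parameter improves the squared Hellinger rate of maximum likelihood by the factor $(\log n/\log\log n)^{1/2}$. Such slow growth is hard to detect by simulation. By Theorem \ref{l1}, neither term affects the order of the $\ell_1$ error.

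Our constants depend on $Q_0$, and we do not claim uniformity over classes of mixing distributions. For families with $R=\infty$ other than the Poisson, we have proved the Hellinger bound $O(K_n/n)$ and all of Theorem \ref{l1}, but not the exact Hellinger order. The latter would follow from an extension of Lemma \ref{family}. The limit law of $\sqrt n(\hp-\pi_0)$ for finitely supported $Q_0$ is also not determined here.

\appendix
\section{Proofs of the auxiliary results for Section 2}

\noindent\textbf{Proof of Lemma \ref{facts}.}
The moments $m_k$ are log-convex. They are at most $1$ because $b\ge1$, and $m_k^{1/k}\to1$ because $\max\supp G_0=1$. This proves part 1.

By (B3), $b_{k+1}/b_k\le1/r$ for large $k$, so $b_k\le Cr^{j-k}b_j$ for $j\le k$. Part 2 follows from this, part 1, (B2) and (B3).

As $m_k$ is non-increasing, we also have $N_k\le Cr^{j-k}N_j$. The sequence $\pi_0$ is positive and eventually decreasing, so $\min_{k\le K}N_k=N_K$ for large $n$. The remaining bounds follow from $N_K\ge1>N_{K+1}$ and $N_0\le n$. \hfill$\Box$

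\medskip
\noindent\textbf{Proof of Lemma \ref{moment}.}
Let $\eta$ be the quantity in parentheses in the statement, and let $\nu'$ be the restriction of $\nu$ to $[0,\tau]$. The absolute values of the coefficients of $P$ sum to at most $2^q$. Hence
\[
\int|P|\,d|\nu|=\int P\,d\nu+2\epsilon_P\le2^q\eta .
\]
For $\theta>\tau$ and $j\le q$ we have $\theta^j\le(1-1/\tau)^{-q}P(\theta)$. Therefore $|\int\theta^jd\nu'|\le C^q\eta$ for $j\le q$.

Let $F(\zeta)=\int(\zeta-\theta)^{-1}d\nu'(\theta)$. On the circle $|\zeta|=\tau^2$,
\[
P(\zeta)F(\zeta)=\int\frac{P(\zeta)-P(\theta)}{\zeta-\theta}\,d\nu'(\theta)+\int\frac{P(\theta)}{\zeta-\theta}\,d\nu'(\theta).
\]
The first integrand is a polynomial in $\theta$ of degree $q-1$ whose coefficients have absolute sum at most $q2^q\tau^{2q}$. Both integrals are thus bounded by $C^q\eta$. Since $|P(\zeta)|\ge(\tau^2-1)^q$, we get $|F|\le C^q\eta$ on the circle. The lemma follows from Cauchy's formula $\int\theta^kd\nu'=(2\pi\mathrm i)^{-1}\oint\zeta^kF(\zeta)\,d\zeta$. \hfill$\Box$

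\medskip
\noindent\textbf{Proof of Lemma \ref{chain}.}
All vectors in this proof are restricted to $T$.

1. We have $\langle\phi_\theta,\phi_{\theta'}\rangle_T=F(\theta\theta')$ with $F(\zeta)=\sum_{k\in T}\omega_k\zeta^k$, and $\sigma\mapsto\log F(e^\sigma)$ is convex. For $\alpha\le\theta\le\beta$ this gives $F(\alpha\beta)F(\theta^2)\le F(\alpha\theta)F(\theta\beta)$, that is,
\[
\rho_T(\alpha,\beta)\le\rho_T(\alpha,\theta)\rho_T(\theta,\beta).
\]
The bound $2^{-|i-j|}$ follows. The matrix is positive semidefinite with row sums at most $3$, so its norm is at most $3$. Its trace is the length of the chain, and its rank is at most $|T|$.

2. If $0\le w\le w'$ coordinatewise, the cosine of the angle between $w$ and $w'$ is at least $\|w\|_T/\|w'\|_T$. Apply this to the vectors $\theta^{-p}\phi_\theta$. They increase with $\theta$ if $p\le\min T$, and decrease if $p\ge\max T$.

3. By monotone convergence we may take $t<\infty$. Starting at $1$, cut $[1,t]$ each time the value of $\rho_T$ with the previous cut point first reaches $1/2$. This produces at most $s(T,t)$ intervals $[\alpha,\beta]$, each with $\rho_T(\alpha,\beta)\ge1/2$.

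Fix one such interval. Choose $p\in\mathbb R$ and $B>0$ such that $\chi_\theta=B\theta^{-p}\phi_\theta$ has norm $1$ at both $\theta=\alpha$ and $\theta=\beta$. Let $\overline\chi$ and $\underline\chi$ be the coordinatewise maximum and minimum of $\chi_\alpha$ and $\chi_\beta$. Then $\|\overline\chi\|_T^2\le2$ and $\langle\overline\chi,\underline\chi\rangle_T=\rho_T(\alpha,\beta)\ge1/2$. Hence $\|\underline\chi\|_T^2\ge1/8$.

For $\theta\in[\alpha,\beta]$ we have $\underline\chi\le\chi_\theta\le\overline\chi$. The ratio $\chi_\theta(k)/\overline\chi(k)$ equals $(\theta/\alpha)^{k-p}$ for $k\le p$ and $(\theta/\beta)^{k-p}$ for $k\ge p$. Its upper level sets are therefore intervals. Integrating over the level gives
\[
\langle\chi_\theta,z\rangle_T\le S:=\max_I\big|\langle\overline\chi,z\rangle_I\big|,
\]
where $I$ ranges over the subintervals of $T$. A positive combination $w$ of these $\chi_\theta$ with total weight $\sigma$ has $\|w\|_T\ge\sigma/\sqrt8$. So it satisfies $\langle w,z\rangle_T\le\sqrt8\,S\|w\|_T$.

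We use the following case of M\'oricz's maximal inequality \cite[Theorem 1]{Moricz}. If $a_k\ge0$ and $\E(\sum_{k\in I}Y_k)^4\le(\sum_{k\in I}a_k)^2$ for every interval $I$, then $\E\max_I(\sum_{k\in I}Y_k)^4\le C(\sum_ka_k)^2$, with $C$ universal. By the moment bound (\ref{fourth}), it applies to $Y_k=\overline\chi(k)z_k$ with $a_k=\sqrt{19}\,\overline\chi(k)^2$. Thus $\E S^4\le C$.

Finally, split a general positive combination as $w=\sum_jw_j$ according to the intervals. The $w_j$ have non-negative coordinates, so $\sum_j\|w_j\|_T^2\le\|w\|_T^2$. The Cauchy--Schwarz inequality gives $\Xi(T,t)^2\le8\sum_jS_j^2$, and the claim follows. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{family}.}
Put $\bar\theta=R^{3/4}$ if $R<\infty$, and $\bar\theta=2\sqrt{K/\mu}$ in the Poisson case.

\emph{Parts 1 and 2 for the Poisson family.} Let $T=[k_0,l]$, and let $\xi_\theta=\phi_\theta/\|\phi_\theta\|_T$ on $T$. Let $Y$ have mass function $p_k=\xi_\theta(k)^2$ on $T$, and put $\Lambda(k)=(k+1)p_{k+1}/p_k$. Then $\Lambda(k)=\mu\theta^2m_k/m_{k+1}$ for $k_0\le k<l$, and $\Lambda(l)=0$. So $\Lambda$ is non-increasing and at most $C\theta^2$. Direct summation gives
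\[
\E\Lambda(Y)=\E Y-k_0p_{k_0},\qquad \E\{(Y-k_0)\Lambda(Y)\}=\E\{Y(Y-1-k_0)\}+k_0p_{k_0}.
\]
Since $Y$ and $\Lambda(Y)$ have non-positive covariance, $\E\{Y(Y-1-k_0)\}\le(\E Y-k_0)\E Y$. Hence
\begin{equation}\label{var}
\Var Y\le\E Y\le\min(K,k_0+C\theta^2).
\end{equation}
The curve $\theta\mapsto\xi_\theta$ has speed $\sqrt{\Var Y}/\theta$. Its length over $[1,\bar\theta]$ is therefore at most
\[
C\bar\theta+\sqrt{k_0}\log\bar\theta\le C(\sqrt K+k_0).
\]
Consecutive points of a chain give unit vectors at distance at least $1$. For $\theta\ge\bar\theta$ we have $p_{k+1}\ge4p_k$ for $k_0\le k<l$, and so $p_l\ge3/4$. Thus at most one point of a chain exceeds $\bar\theta$. We conclude that $s(T,\infty)\le C(\sqrt K+k_0)$.

Now take $T=[0,K]$. As $\theta$ runs over $[1,\infty)$, $\E Y$ increases continuously from a bounded value towards $K$. We can thus choose at least $c\sqrt K$ parameters whose successive means differ by $8\sqrt K$. Let $Y,Y'$ correspond to two successive parameters, and let $\sigma$ be the midpoint of their means. By (\ref{var}) and Chebyshev's inequality,
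\[
\rho_T\le P(Y>\sigma)^{1/2}+P(Y'\le\sigma)^{1/2}\le1/2 .
\]
Hence $s_n\asymp\sqrt K$, and part 1 follows as well.

\emph{Part 1 for $R<\infty$.} Let $l=K-i>L$ and $T=(L,l]$. Consider a $T$-chain in $[1,R]$. We count three kinds of points.

If $\|\phi_\theta\|_{[0,L]}\ge\|\phi_\theta\|_T/10$, then
\[
c^L\le\sqrt{\omega_{L+1}}\le\theta^{-L}\|\phi_\theta\|_T\le10\|\phi_1\|\le C .
\]
By Lemma \ref{chain}(2), there are at most $CL$ such points.

If $\|\phi_\theta\|_{(l,K]}\ge\|\phi_\theta\|_T/10$, then $\theta\le R$ implies $\sqrt{\omega_l}\le\theta^{-l}\|\phi_\theta\|_T\le C^i\sqrt{\omega_l}$. There are at most $Ci$ such points.

Any two of the remaining points satisfy $\rho_{[0,K]}\le\rho_T+1/50$. By Lemma \ref{chain}(1), taking every second one of them gives a $[0,K]$-chain. So there are at most $2s_n$ of them.

\emph{Part 2 for $R<\infty$.} Fix $\theta>\sqrt R$. By Lemma \ref{facts}(2) and dominated convergence, the sequence $(\phi_\theta(K-j)/\phi_\theta(K))_{0\le j\le K}$, extended by zeros, converges in $\ell_2$ to $((\sqrt R/\theta)^j)_{j\ge0}$. For $\theta,\theta'>\sqrt R$ it follows that
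\[
\rho_{[0,K]}(\theta,\theta')\longrightarrow\frac{\sqrt{(1-R/\theta^2)(1-R/\theta'^2)}}{1-R/(\theta\theta')}.
\]
This limit tends to $0$ as $\theta\downarrow\sqrt R$ with $\theta'$ fixed. Chains of any prescribed length therefore exist for large $n$, and $s_n\to\infty$.

In the setting of Corollary \ref{cor}(2), $m_k\asymp1$, so $\omega_k\asymp(k+1)^\beta R^{-k}$. On $[1,\sqrt R]$ we have $1\le\|\phi_\theta\|\le K^C$. On $[\sqrt R,\infty)$ we have $\sqrt{\omega_K}\le\theta^{-K}\|\phi_\theta\|\le K^C\sqrt{\omega_K}$. Lemma \ref{chain}(2) gives $s_n\le C\log K$.

Conversely, let $\theta=\sqrt Re^\sigma$ and $\theta'=\sqrt Re^{\sigma'}$ with $K^{-1/2}\le\sigma\le\sigma'\le1$. Uniformly in this range,
\[
\langle\phi_\theta,\phi_{\theta'}\rangle\asymp\frac{K^\beta e^{(\sigma+\sigma')K}}{\sigma+\sigma'} .
\]
Hence $\rho_{[0,K]}(\theta,\theta')\le C\sqrt{\sigma/\sigma'}$. Letting $\sigma$ run through a geometric progression with a large constant ratio gives $s_n\ge c\log K$.

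\emph{Part 3.} Let $\xi_\theta=\phi_\theta/\|\phi_\theta\|$. For $\theta\ge\bar\theta$ we have $\xi_\theta(K)\ge c$. This was shown above in the Poisson case, and for $R<\infty$ it follows from $\omega_{K-j}\le CR^{5j/4}\omega_K$. For a chain of length $s$, Lemma \ref{chain}(2) with $p=K$ gives $\xi_{\theta_j}(K)\le2^{j-s}$. So all but the last $C$ points are smaller than $\bar\theta$.

For $\theta\le\bar\theta$ and $k\ge K$, the ratio $b_{k+1}\theta/b_k$ is at most a constant smaller than $1$. Also, $\phi_\theta(K+1)\le C\phi_\theta(K)$. Therefore
\[
\sqrt n\sum_{k>K}b_k\theta^k\le C\sqrt{N_{K+1}}\,\phi_\theta(K+1)\le C\phi_\theta(K).
\]
The sum in the statement is thus at most $C\sum_j\xi_{\theta_j}(K)\le C$. \hfill$\Box$

\end{document}
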